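\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}

\title{The Classification of Coherent Pairs of Measures on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all coherent pairs of positive measures on the unit
circle, obtaining the circle analogue of Meijer's theorem: one member
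of every such pair is Lebesgue measure. More generally, the
$(M,0)$-coherent pairs of any order are exactly
$(|p|^2d\varphi,|q|^{-2}d\varphi)$, with polynomials $p,q$ satisfying
$\deg p+\deg q\le M$. We also prove that two measures are
$(M,N)$-coherent for some $M,N$ if and only if they are semiclassical
and rationally related, and we list all pairs that are
$(1,1)$-coherent in all sufficiently large degrees. The proofs use
duality, comparison of Fourier coefficients, and reflection in the
circle.
\end{abstract}

\section{Introduction}

Coherent pairs were introduced by Iserles, Koch, N{\o}rsett, and
Sanz-Serna~\cite{IKNS} in the study of Sobolev orthogonal polynomials.
Two measures $\mu,\nu$, with monic orthogonal polynomials
$\Phi_n,\Psi_n$, are coherent when
\begin{equation}\label{eq:first}
 \Psi_n=\frac{\Phi_{n+1}'}{n+1}+a_n\frac{\Phi_n'}{n},\qquad n\ge1.
\end{equation}
Meijer~\cite{Meijer} found all such pairs on the real line and proved
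that one of the two measures is always classical. Much of the explicit
theory of Sobolev orthogonality is built on his list; see the
survey~\cite{MX}.

We consider the corresponding problem on the unit circle $\T$, in the
general form introduced by Marcell\'an and
Pinz\'on-Cort\'es~\cite{MPC}. Fix $m\ge1$ and let
$P_n=\Phi_{n+m}^{(m)}/(n+1)_m$ be the monic $m$th derivatives, where
$(x)_m$ is the rising factorial. The pair $(\mu,\nu)$ is
\emph{$(M,N)$-coherent of order $m$} if
\begin{equation}\label{eq:MN}
 P_n+\sum_{j=1}^M a_{j,n}P_{n-j}
 =\Psi_n+\sum_{j=1}^N b_{j,n}\Psi_{n-j}
\end{equation}
for every $n\ge0$, terms of negative index being zero. We say
\emph{eventually} coherent if \eqref{eq:MN} holds for all sufficiently
large $n$. The coefficients are arbitrary complex numbers; we do not
make the customary assumption that the last ones are nonzero. For
$m=1$, the case $(1,0)$ is \eqref{eq:first}, and the case $(0,1)$ is
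called coherence of the second kind.

On the real line, the $(1,1)$ case was classified by Delgado and
Marcell\'an~\cite{DM}. Longer relations were linked to semiclassical
functionals, by means of dual bases, in~\cite{JP,JMPP}. They already
admit pairs with no classical member when $N=0$~\cite{MMM}.

On the circle, Marcell\'an and Maroni~\cite{MM} proved that the
derivatives of orthogonal polynomials are again orthogonal only for
Lebesgue measure. Branquinho, Foulqui\'e Moreno, Marcell\'an, and
Rebocho~\cite{BFMR} showed that \eqref{eq:first} forces $\mu$ to be
semiclassical and $\nu$ to be a rational transform of $\mu$. They also
treated cases in which one measure is prescribed to be Lebesgue or
Bernstein--Szeg\H{o}. The determination of all coherent pairs was left
open. Garza, Marcell\'an, and Pinz\'on-Cort\'es~\cite{GMP} studied
$(1,1)$-coherence with the same prescribed measures. Branquinho and
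Rebocho~\cite{BR} related semiclassical functionals to structure
relations that also involve the reversed polynomials. Marcell\'an and
Sri Ranga~\cite{MSR} introduced coherence of the second kind and
obtained several families of such pairs.

Our first result, Theorem~\ref{thm:M0}, solves the classification
problem for \eqref{eq:first}, and for $(M,0)$-coherence of every length
and order. Theorem~\ref{thm:general} gives a necessary and sufficient
condition for a relation \eqref{eq:MN} to exist.
Theorem~\ref{thm:11} lists all pairs of the second kind and all
eventually $(1,1)$-coherent pairs. Neither measure is prescribed, and
no regularity of the measures is assumed.

The difficulty particular to the circle is that duality controls only
the Fourier coefficients of nonnegative index. We show that, unless
both Carath\'eodory functions are rational, the resulting identities
extend to all indices. Reflection in $\T$ then turns a degree count at
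infinity into vanishing at the origin, which excludes $N=0$. The
rational case is decided by residues and by counting poles.

Section~\ref{sec:statements} fixes the notation and states the
theorems. The proofs occupy Section~\ref{sec:proofs}, and
Section~\ref{sec:remarks} indicates what remains open.

\section{Preliminaries and statement of the results}
\label{sec:statements}

The measures $\mu,\nu$ are finite, positive, and of infinite support
on $\T$. Each matters only up to a positive factor. We write
$z=e^{i\varphi}$ and identify a function $w$ with $w\,d\varphi/(2\pi)$,
so that $1$ is Lebesgue measure. Let $\D$ be the open unit disk,
$\PP=\C[z]$, and $\PP_n$ the polynomials of degree at most $n$, with
$\PP_n=\{0\}$ for $n<0$. Put
$\langle f,g\rangle_\mu=\int f\overline g\,d\mu$ and
$p^*(z)=z^{\deg p}\overline{p(1/\overline z)}$. All zeros of $\Phi_n$
lie in $\D$; for this and other standard facts see~\cite{Simon}.

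A distribution $u$ on $\T$ is identified with its Fourier series
$\sum_{j\in\mathbb Z}u_jz^j$. We set
\[
 u_+=\sum_{j\ge0}u_jz^j,\qquad
 \vartheta=z\frac{d}{dz}=-i\partial_\varphi,\qquad
 [u,x]=\sum_j u_j\overline{x_j},
\]
using the last notation only when the sum is finite. This pairing
identifies $\C[[z]]$ with the space of all antilinear functionals
on $\PP$. Let
\[
 \chi(x)=x(x-1)\cdots(x-m+1),\qquad \chi_j=\chi^{(j)}/j!,\qquad
 \Theta=\chi(\vartheta)=z^m\frac{d^m}{dz^m}.
\]
For polynomials $A,B,Q,f$ we have
\begin{gather}
 \langle B,Q\rangle_\mu=[(B\mu)_+,Q],\qquad
 \langle A,Q^{(m)}\rangle_\nu=[\Theta(z^mA\nu)_+,Q],
 \label{eq:pairing}\\
 \Theta(f\nu)=\sum_{j=0}^m\bigl(\chi_j(\vartheta)f\bigr)\vartheta^j\nu.
 \label{eq:Leibniz}
\end{gather}

The measure $\mu$ is \emph{semiclassical} if it satisfies a Pearson
equation $\phi\,\vartheta\mu=\psi\mu$ with $\phi,\psi\in\PP$,
$\phi\ne0$. Two measures are \emph{rationally related} if $a\nu=b\mu$
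for nonzero $a,b\in\PP$. For semiclassical $\mu$ and any
distribution $u$,
\begin{equation}\label{eq:transfer}
 au=b\mu\quad\Longrightarrow\quad
 \phi a^2\vartheta u
 =(\phi a\,\vartheta b-\phi b\,\vartheta a+\psi ab)\mu.
\end{equation}
Hence a measure rationally related to a semiclassical measure is
semiclassical.

We call $\mu$ \emph{rational} if
$\mu_+(z)=\int(1-z\overline\zeta)^{-1}d\mu(\zeta)$ is a rational
function. Since $(B\mu)_+-B\mu_+\in\PP$ for every $B\in\PP$, this is
equivalent to $(B\mu)_+\in\PP$ for some $B\ne0$.

\subsection{Statement of the results}

\begin{theorem}[Classification of $(M,0)$-coherent pairs]\label{thm:M0}
Let $m\ge1$ and $M\ge0$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $(\mu,\nu)$ is $(M,0)$-coherent of order $m$.
\item[\textup{(ii)}] $(\mu,\nu)$ is eventually $(M,0)$-coherent of
order $m$.
\item[\textup{(iii)}] There are polynomials $p$, without zeros in $\D$,
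and $q$, without zeros in $\overline\D$, such that
\[
 \mu=|p|^2,\qquad \nu=|q|^{-2},\qquad \deg p+\deg q\le M.
\]
\end{enumerate}
\end{theorem}

The case $M=m=1$ reads as follows.

\begin{corollary}[Meijer's problem on the circle]\label{cor:Meijer}
Up to positive factors, the pairs satisfying \eqref{eq:first} are
exactly
\[
 (|z-\alpha|^2,\,1),\quad|\alpha|\le1,
 \qquad\text{and}\qquad
 (1,\,|z-\gamma|^{-2}),\quad|\gamma|<1.
\]
\end{corollary}

\begin{theorem}[Relations of arbitrary length]\label{thm:general}
Let $m\ge1$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $(\mu,\nu)$ is $(M,N)$-coherent of order $m$ for
some $M,N$.
\item[\textup{(ii)}] $(\mu,\nu)$ is eventually $(M,N)$-coherent of
order $m$ for some $M,N$.
\item[\textup{(iii)}] The measures are semiclassical and rationally
related.
\end{enumerate}
In particular, this property is symmetric in $\mu,\nu$ and independent
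of $m$.
\end{theorem}

For the last theorem we need the circular Jacobi weights and their
analogues on an arc:
\begin{align*}
 w_{\sigma,\eta}&=e^{\eta\varphi}|1-z|^{2\sigma},
   &&0<\varphi<2\pi,\\
 v_{a,b,\eta}&=e^{\eta\varphi}
   \sin^a\frac\varphi2\,\sin^b\frac{\varphi_0-\varphi}2,
   &&0<\varphi<\varphi_0.
\end{align*}
Here $\eta\in\mathbb R$, $\sigma>-\frac12$, $a,b>-1$,
$0<\varphi_0<2\pi$, and $v_{a,b,\eta}$ vanishes off the arc.

\begin{theorem}[Classification of two-term relations]\label{thm:11}
Let $m=1$. Up to positive factors and a common rotation, the following
hold.
\begin{enumerate}
\item[\textup{(i)}] The eventually $(0,1)$-coherent pairs are exactly
those in rows \textup{S1--S4} of Table~\ref{tab}. They are
$(0,1)$-coherent in every degree.
\item[\textup{(ii)}] The eventually $(1,1)$-coherent pairs are exactly
those in Table~\ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[H]
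\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cll}
\hline
Row&$\mu$&$\nu$\\
\hline
S1&$e^{t\cos\varphi}$&$e^{t\cos\varphi}$\\
S2&$|(1-\overline\beta z)^\kappa|^2$
  &$|(1-\overline\beta z)^{\kappa+1}|^2$\\
S3&$w_{\sigma,\eta}+t\delta_1$&$w_{\sigma+1,\eta}$\\
S4&$v_{a,b,\eta}$&$v_{a+1,b+1,\eta}$\\
\hline
J1&$w_{\sigma,\eta}$&$w_{\sigma,\eta}+t\delta_1$\\
J2&$w_{0,\eta}+t\delta_1$&$w_{0,\eta}$\\
\hline
R1&$|z-\alpha|^2$&$|z-\alpha'|^2$\\
R2&$1$&$|z-\alpha|^2|z-\gamma|^{-2}$\\
R3&$|z-\alpha|^2|z-\beta|^{-2l}$&$|z-\beta|^{2-2l}$\\
R4&$|z-\beta|^{-2l}$&$|z-\beta|^{2-2l}|z-\gamma|^{-2}$\\
R5&$|z-\beta|^2$&$|z-\beta|^4|z-\widehat\beta|^{-2}$\\
\hline
\end{tabular}
\caption{The eventually $(1,1)$-coherent pairs. The parameters satisfy
$t\ge0$, $\kappa\in\C$, $|\alpha|,|\alpha'|\le1$, $0<|\beta|<1$,
$|\gamma|<1$, and $l\in\{1,2,\ldots\}$. Further,
$\widehat\beta=2\beta/(1+|\beta|^2)$, and $\delta_1$ is the unit mass
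at $1$. Rows overlap for special values of the parameters.}
\label{tab}
\end{table}

\begin{remark}[Initial degrees]\label{rem:initial}
Every pair that is $(1,1)$-coherent in all degrees appears in the
table. Rows S1--S4, J2, R1, and R2 always have this property. In the
other rows, finitely many degrees may have to be omitted. For example,
R4 with $l=1$ and $\gamma=\beta/2$ has no relation at $n=2$. Thus the
word ``eventually'' is needed in Theorem~\ref{thm:11}(ii).
\end{remark}

\subsection{Previously known pairs}

The two families of Corollary~\ref{cor:Meijer} occur in~\cite{BFMR};
the new assertion is that there are no others. For $m=1$, forms of the
necessity in Theorem~\ref{thm:general} were obtained under additional
conditions in~\cite{BFMR,BR}. Pairs of types S1--S3 go back
to~\cite{MSR}, and weights satisfying Pearson equations of degree at
most two were determined by Bracciali, Rampazzi, and Silva
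Ribeiro~\cite{BRS}. Theorem~\ref{thm:11}(i) should therefore be read
as a completeness statement for arbitrary measures under the eventual
hypothesis. For the rows in which $\mu$ is Lebesgue or
Bernstein--Szeg\H{o}, compare~\cite{GMP}.

\section{Proof of the results}\label{sec:proofs}

\subsection{Duality and the extension to negative indices}

Consider the following subspaces of $z^m\C[[z]]$:
\[
 U_0=\{(B\mu)_+:B\in\PP,\ B\perp_\mu\PP_{m-1}\},\qquad
 U_1=\{\Theta(f\nu)_+:f\in z^m\PP\}.
\]
By \eqref{eq:pairing} and positivity, both parametrizations are
injective. Put
\[
 M_0=\dim U_1/(U_0\cap U_1),\qquad N_0=\dim U_0/(U_0\cap U_1).
\]
The next lemma is a dimension-counting form of the dual-basis argument
used on the line in~\cite{JP,JMPP}.

\begin{lemma}[Duality]\label{lem:duality}
If $(\mu,\nu)$ is eventually $(M,N)$-coherent of order $m$, then
$M_0\le M$ and $N_0\le N$.
\end{lemma}

\begin{proof}
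Suppose \eqref{eq:MN} holds for $n\ge n_*$. Let $R_n$ be the common
value of its two sides for these $n$, and put $R_n=z^n$ for $n<n_*$.
The $R_n$ form a basis of $\PP$.

Identify $g\in z^m\C[[z]]$ with the antilinear functional
$Q^{(m)}\mapsto[g,Q]$ on $\PP$. The functionals vanishing on all $R_n$
with $n\ge k$ form a space $W_k$ of dimension $k$. The $k$ independent
elements $(\Phi_{j+m}\mu)_+$, $0\le j<k$, vanish on $P_n$ for $n\ge k$.
For $k\ge n_*$ they therefore lie in $W_{k+M}$. Hence $U_0$ is a
subspace of codimension at most $M$ in $W=\bigcup_kW_k$. In the same
way, $\Theta(z^m\Psi_j\nu)_+\in W_{k+N}$ for $0\le j<k$, so $U_1$ is a
subspace of codimension at most $N$ in $W$. Both bounds follow.
\end{proof}

Assume from now on, until the proofs of the converse statements, that
$M_0$ and $N_0$ are finite. The space
\[
 V=\{f\in z^m\PP:\Theta(f\nu)_+\in U_0\}
\]
has codimension $M_0$ in $z^m\PP$. For $f\in V$ define $B_f$ by
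$\Theta(f\nu)_+=(B_f\mu)_+$. The map $f\mapsto B_f$ is linear and
injective, and its image $\widetilde V$ has codimension $m+N_0$
in $\PP$.

Let $K=\C((z^{-1}))$ be the field of formal series with finitely many
positive powers. It contains $\C(z)$. The degree of a nonzero element
of $K$ is its highest exponent.

\begin{lemma}[Leading coefficients]\label{lem:leading}
Let $c_0,\ldots,c_m\in K$ be not all zero, with maximal degree $e$.
For every polynomial $f$ of sufficiently large degree,
\[
 \deg\sum_{j=0}^m c_j\,\chi_j(\vartheta)f=\deg f+e.
\]
\end{lemma}

\begin{proof}
For monic $f$ of degree $n$, the coefficient of $z^{n+e}$ is
$\sum_jc_{j,e}\chi_j(n)$, where $c_{j,e}$ is the coefficient of $z^e$
in $c_j$. The $\chi_j$ have distinct degrees, so this is a nonzero
polynomial in $n$.
\end{proof}

For linearly independent $f_0,\ldots,f_m\in V$, set
\begin{equation}\label{eq:Delta}
 \Delta=\det\bigl(\chi_j(\vartheta)f_l\bigr)_{l,j=0}^m.
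\end{equation}
This is a nonzero monomial times their Wronskian, so $\Delta\ne0$.

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
If $\mu$ is rational, so is $\nu$. If $\mu$ is not rational, there are
unique rational functions $r_0,\ldots,r_m$ such that
\begin{equation}\label{eq:twosided}
 B_f=\sum_{j=0}^m r_j\,\chi_j(\vartheta)f,\qquad
 \Theta(f\nu)=B_f\mu\qquad(f\in V).
\end{equation}
In this case $r_0\ne0$, each $i^jr_j$ is real on $\T$, and for every
determinant \eqref{eq:Delta},
\begin{equation}\label{eq:local}
 \Delta r_j\in\PP,\qquad \Delta\,\vartheta^j\nu=(\Delta r_j)\mu.
\end{equation}
Moreover,
\begin{equation}\label{eq:index}
 \max_j\deg r_j=N_0-M_0,\qquad M_0+m\le2N_0.
\end{equation}
\end{proposition}

\begin{proof}
For $f\in V$, the series $S_f=\Theta(f\nu)-B_f\mu$ contains only
negative powers, so it belongs to $K$. Write \eqref{eq:Leibniz} for
$f_0,\ldots,f_m$ and multiply by the adjugate matrix. This gives
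\begin{equation}\label{eq:Cramer}
 \Delta\,\vartheta^j\nu=\pi_j\mu+u_j,\qquad \pi_j\in\PP,\quad u_j\in K.
\end{equation}
Taking $j=0$, we get $\Delta\nu_+-\pi_0\mu_+\in\PP$, which proves the
first assertion.

Suppose $\mu$ is not rational. For any $f\in V$, equations
\eqref{eq:Leibniz} and \eqref{eq:Cramer} give
\[
 \Bigl(\Delta B_f-\sum_j\pi_j\,\chi_j(\vartheta)f\Bigr)\mu
 =\sum_ju_j\,\chi_j(\vartheta)f-\Delta S_f.
\]
The right side lies in $K$. Since $\mu$ is not rational, the polynomial
in parentheses is zero. Thus $\sum_ju_j\chi_j(\vartheta)f=\Delta S_f$
has degree less than $\deg\Delta$ for all $f\in V$. By
Lemma~\ref{lem:leading}, every $u_j$ vanishes, and then $S_f=0$ because
$K$ is a field. This proves \eqref{eq:twosided} and \eqref{eq:local}
with $r_j=\pi_j/\Delta$. Uniqueness follows from the same lemma, and
$r_0\ne0$ because $\nu$ has infinite support.

Away from the zeros of $\Delta$, the distribution
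$i^jr_j\mu=\partial_\varphi^j\nu$ is real. Hence $i^jr_j$ is real at
infinitely many points of $\T$, and therefore on all of $\T$. It
follows that $|r_j(z)|=|r_j(1/\overline z)|$. With $e=\max_j\deg r_j$,
we obtain
\begin{equation}\label{eq:origin}
 \ord_0r_j\ge-e,\qquad \ord_0B_f\ge m-e\quad(f\in V).
\end{equation}

For large $n$, Lemma~\ref{lem:leading} shows that $f\mapsto B_f$ maps
$V\cap\PP_n$ bijectively onto $\widetilde V\cap\PP_{n+e}$. Therefore
$n+1-m-M_0=n+e+1-m-N_0$, that is, $e=N_0-M_0$.

It remains to show $m-e\le N_0$, for which we may assume $m>e$. By
\eqref{eq:origin}, the functionals
\[
 \langle\,\cdot\,,z^j\rangle_\mu\quad(0\le j<m),\qquad
 [\,\cdot\,,z^j]\quad(0\le j<m-e)
\]
annihilate $\widetilde V$. A linear dependence among them would give a
polynomial $h\ne0$ with $(h\mu)_+\in\PP$. They are thus independent,
and $2m-e\le m+N_0$.
\end{proof}

\subsection{Rational measures}\label{sec:rational}

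Let $\mu$ be rational. Since $|\mu_+(z)|\le\mu(\T)/(1-|z|)$ in $\D$,
the poles of $\mu_+$ on $\T$ are simple, and they correspond to the
atoms of $\mu$. What remains after removing the atoms has a nonzero
rational density. By the Fej\'er--Riesz theorem,
\begin{equation}\label{eq:rational}
 \mu=\frac{|p|^2}{|q|^2}+\sum_{j=1}^s t_j\delta_{\zeta_j},\qquad t_j>0,
\end{equation}
where $p,q$ are coprime polynomials, $p$ has no zeros in $\D$, and $q$
has none in $\overline\D$. Put
\begin{gather*}
 k=\deg p,\quad d=\deg q,\quad \omega=\prod_{j=1}^s(z-\zeta_j),\quad
 D=q\omega,\quad G=pp^*\omega,\\
 X=\{hq/G:h\in\PP_{k+s-1}\}\subset\C[[z]].
\end{gather*}
The polynomial $G$ has degree $2k+s$ and is coprime to $zq$. Its zeros
are symmetric with respect to $\T$. Those on $\T$ have odd multiplicity
at the atoms and even multiplicity elsewhere. The density in
\eqref{eq:rational} equals $z^{d-k}pp^*/(qq^*)$, so $D$ is the reduced
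denominator of $\mu_+$. In particular, $(B\mu)_+\in\PP$ if and only if
$D$ divides $B$.

\begin{lemma}\label{lem:X}
The annihilator of $\{(B\mu)_+:B\in D\PP\}$ in $\C[[z]]$ is $X$. Every
nonzero element of $X$ has at least $k+1$ finite poles, counted with
multiplicity.
\end{lemma}

\begin{proof}
For $B=Dh$ we have $B\mu=h\omega|p|^2/\overline q$, and the Fourier
series of $1/\overline q$ has no positive powers. Thus, for
$x\in\C[[z]]$,
\[
 [(B\mu)_+,x]=[h,\,z^{-k-s}pp^*\omega^*x/q],
\]
all sums being finite. Since $\omega^*$ is a constant multiple of
$\omega$, this vanishes for every $h$ exactly when
$Gx/q\in\PP_{k+s-1}$. Finally, a numerator of degree less than $k+s$
cancels fewer than $k+s$ of the $2k+s$ zeros of $G$.
\end{proof}

Now let both measures be rational. We attach the subscript $0$ to the
data of $\mu$ and $1$ to those of $\nu$. With $\partial=d/dz$, define
\[
 E_0=D_0^{-1}\PP/\PP,\qquad E_1=\partial^m(D_1^{-1}\PP/\PP),\qquad
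 Y_0=\partial^mX_0,\qquad Y_1=X_1.
\]
The $E_j\subset\C(z)/\PP$ are spaces of principal parts, of dimension
$d_j+s_j$. Since $X_0$ contains no nonzero polynomial,
$\dim Y_j=k_j+s_j$. Set
\[
 \varepsilon_j=\dim E_j/(E_0\cap E_1),\qquad
 \xi_j=\dim Y_j/(Y_0\cap Y_1).
\]

\begin{lemma}[Two dimension bounds]\label{lem:bounds}
One has
\[
 \varepsilon_1+\xi_0\le M_0,\qquad \varepsilon_0+\xi_1\le N_0.
\]
Furthermore, $D_0$ has at most $\varepsilon_0$ distinct zeros.
\end{lemma}

\begin{proof}
We first check that the map $g\mapsto z^{-m}g \bmod \PP$ sends $U_j$
onto $E_j$. For $j=1$ this follows from $D_1(0)\ne0$ and
$z^{-m}\Theta(f\nu)_+\equiv\partial^m(f\nu_+)$. For $j=0$, since
$D_0(0)\ne0$, it suffices to know that
$\PP_{m-1}^{\perp_\mu}+D_0\PP=\PP$. If this failed, some nonzero
$h\in\PP_{m-1}$ would be $\mu$-orthogonal to $D_0\PP$. Then $h\in X_0$,
contrary to Lemma~\ref{lem:X}.

We obtain a surjection $(U_0+U_1)/U_0\to(E_0+E_1)/E_0$ from a space of
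dimension $M_0$ onto one of dimension $\varepsilon_1$. Its kernel
contains
\begin{equation}\label{eq:kernel}
 (U_1\cap\PP)/(U_0\cap U_1\cap\PP).
\end{equation}
Now
\[
 U_0\cap\PP=\{(B\mu)_+:B\in D_0\PP\}\cap z^m\PP,\qquad
 U_1\cap\PP=\{\Theta(z^m(A\nu)_+):A\in D_1\PP\}.
\]
By Lemma~\ref{lem:X} and the identity $[\Theta(z^mg),x]=[g,x^{(m)}]$,
the annihilator of $U_j\cap\PP$ is $\{x:x^{(m)}\in Y_j\}$ for $j=0,1$.
Hence \eqref{eq:kernel} has dimension $\dim(Y_0+Y_1)/Y_1=\xi_0$. This
proves the first bound, and exchanging the indices proves the second.

Finally, the residues of an element of $E_0$ at the distinct zeros of
$D_0$ are arbitrary, whereas all residues vanish on $E_1$.
\end{proof}

\begin{lemma}[The residue obstruction]\label{lem:residue}
If $\{0\}\ne Y_1\subset Y_0$, then $G_1$ has a single distinct zero,
which lies on $\T$, and
\[
 k_1\ge k_0+m,\qquad s_0\ge s_1+m.
\]
\end{lemma}

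\begin{proof}
The elements of $Y_1$ are derivatives of rational functions and so have
no simple poles. If $G_1$ had a zero $\zeta$ of multiplicity
$l\le k_1+s_1$, then $(z-\zeta)^{l-1}q_1/G_1\in Y_1$ would have one.
Every multiplicity therefore exceeds $k_1+s_1\ge\frac12\deg G_1$. So
there is only one zero $\zeta$, and $\zeta\in\T$ by symmetry.

It follows that $q_1/(z-\zeta)^{k_1+1}\in Y_1$. This function is the
$m$th derivative of an element of $X_0$, which has exactly $k_1+1-m$
finite poles. Lemma~\ref{lem:X} gives $k_1\ge k_0+m$. The other
inequality follows from $k_1+s_1\le k_0+s_0$.
\end{proof}

\subsection{Classification of relations of arbitrary length}

\begin{proof}[Proof of Theorem~\ref{thm:M0}]
Clearly (i) implies (ii). Assume (ii). Then $N_0=0$ by
Lemma~\ref{lem:duality}. This is incompatible with \eqref{eq:index},
so both measures are rational. Lemma~\ref{lem:bounds} gives
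$\varepsilon_0=\xi_1=0$. Hence $d_0=s_0=0$ and $Y_1\subset Y_0$.
Since $s_0=0$, Lemma~\ref{lem:residue} forces $Y_1=\{0\}$, that is,
$k_1=s_1=0$. Finally,
\[
 d_1+k_0=\varepsilon_1+\xi_0\le M,
\]
which proves (iii).

Assume (iii), with $k=\deg p$ and $d=\deg q$. For $n<d\le M$ the
relation is trivial. For $n\ge d$, the polynomial $\Psi_n$ is a
multiple of $z^{n-d}q^*$. So $\Psi_n=Q^{(m)}$, where $Q$ has degree
$n+m$ and is divisible by $z^{n+m-d}$. The lowest power in $Q|p|^2$ is
at least $n+m-d-k\ge n+m-M$. Thus $Q$ is a combination of the $\Phi_j$
with $n+m-M\le j\le n+m$. Differentiating $m$ times gives (i).
\end{proof}

For Theorem~\ref{thm:general} we need a bound on gaps in Fourier
series. Its proof adapts Laguerre's classical degree argument for
semiclassical weights.

\begin{lemma}[Exclusion of long gaps]\label{lem:gap}
Let $\mu,\nu$ be semiclassical and rationally related. There is an
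integer $C\ge1$ with the following property. If $n\ge C$,
$f,B\in\PP_{n-C}$, and the coefficients of $1,z,\ldots,z^{n-1}$ in
$S=\Theta(f\nu)-B\mu$ vanish, then $S_+=0$.
\end{lemma}

\begin{proof}
Let $\phi\,\vartheta\mu=\psi\mu$. Iterating \eqref{eq:transfer}, we
find polynomials $\pi\ne0$ and $\pi_j$ with
$\pi\vartheta^j\nu=\pi_j\mu$ for $0\le j\le m$. Let $c$ bound the
degrees of $\phi,\psi,\pi,\pi_j$. Choose $C>3c$ such that also
$C>c+|(\psi/\phi)(0)|$ when this value is finite.

By \eqref{eq:Leibniz}, $\pi S=H\mu$ with $H\in\PP_{n-C+c}$. Write
\[
 H\mu=y+y_-,\qquad y=\pi S_+\in z^n\C[[z]],\qquad
 y_-\in K,\quad \deg y_-<c.
\]
We must prove $y=0$. This is clear if $H=0$. Otherwise, observe that
$H\mu$ is annihilated by
\[
 L=\phi H\vartheta-(\phi\,\vartheta H+\psi H).
\]
The series $Ly$ contains only powers at least $n$, whereas $Ly_-$
contains only powers less than $n-C+3c<n$. Therefore $Ly=0$. If
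$y\ne0$, then $\psi/\phi=\vartheta y/y-\vartheta H/H$. Its value at the
origin is finite and equals $\ord_0y-\ord_0H\ge C-c$, contrary to the
choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly (i) implies (ii). Assume (ii) and apply
Lemma~\ref{lem:duality} and Proposition~\ref{prop:dichotomy}. If both
measures are rational, \eqref{eq:rational} shows that each is
rationally related to Lebesgue measure, and (iii) follows. Otherwise
\eqref{eq:local} gives
\[
 \Delta\nu=(\Delta r_0)\mu,\qquad
 (\Delta^2r_0)\vartheta\nu=(\Delta^2r_1)\nu,
\]
and (iii) follows again.

Assume (iii), take $C$ from Lemma~\ref{lem:gap}, and let $n\ge C+m$.
Suppose $A\in\PP_{n-C-m}$ is $\nu$-orthogonal to $\Phi_k^{(m)}$ for
$n-C<k<n$. Put
\[
 B=\sum_{k=0}^{n-C}
 \frac{\langle A,\Phi_k^{(m)}\rangle_\nu}
      {\langle\Phi_k,\Phi_k\rangle_\mu}\,\Phi_k,
 \qquad S=\Theta(z^mA\nu)-B\mu.
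\]
By \eqref{eq:pairing}, $[S_+,\Phi_k]=0$ for all $k<n$. The lemma gives
$S_+=0$, whence
$\langle A,\Phi_n^{(m)}\rangle_\nu=\langle B,\Phi_n\rangle_\mu=0$.

It follows that the $\nu$-orthogonal projection of $\Phi_n^{(m)}$ onto
$\PP_{n-C-m}$ is a combination of the projections of the
$\Phi_k^{(m)}$, $n-C<k<n$. This is \eqref{eq:MN} in degree $n-m$, with
$M=N=C-1$. In degrees less than $C$ such a relation is trivial.
\end{proof}

\subsection{Classification of two-term relations}

Throughout this subsection $m=1$. In the first two parts we assume
$M_0,N_0\le1$, and we rotate and rescale the measures freely.

\subsubsection{The nonrational case}

Suppose $\mu$ is not rational. Then $N_0=1$ by \eqref{eq:index}.
Writing $\rho=r_0$ and $\tau=ir_1$, both real on $\T$, we have
\begin{equation}\label{eq:m1}
 \vartheta(f\nu)=B_f\mu,\qquad B_f=\rho\,\vartheta f-i\tau f
 \qquad(f\in V).
\end{equation}
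In particular, $f\nu$ is a function of bounded variation for $f\in V$.
It has a jump at $\zeta$ exactly when $B_f(\zeta)\mu(\{\zeta\})\ne0$.

\begin{proposition}\label{prop:S}
If $\mu$ is not rational and $M_0=0$, the pair belongs to one of the
rows \textup{S1--S4}.
\end{proposition}

\begin{proof}
Here $V=z\PP$. Taking $f=z,z^2$ in \eqref{eq:m1} shows that $\rho,\tau$
are Laurent polynomials and that
\begin{equation}\label{eq:Pearson}
 \nu=\rho\mu,\qquad \partial_\varphi\nu=\tau\mu.
\end{equation}
By \eqref{eq:index}, they are real trigonometric polynomials of degree
at most one. The measure $\nu$ has a density $v$ of bounded variation,
which vanishes where $\rho<0$. The set $\{\rho>0\}$ is therefore
nonempty, and it is connected. On it,
$\rho\,\partial_\varphi v=\tau v$, so $v>0$ and $\mu=v/\rho$. There
are four cases.

If $\rho$ is constant, then $\partial_\varphi\log v=\tau/\rho$ has mean
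zero, which gives S1.

If $\rho$ is nonconstant without zeros on $\T$, take
$\rho=|z-\beta|^2$. The functions $\tau/\rho$ of mean zero form a real
space of dimension two. The logarithmic derivatives of
$|(1-\overline\beta z)^{\kappa+1}|^2$, $\kappa\in\C$, fill this space.
This gives S2.

If $\rho$ has a double zero, take $\rho=|1-z|^2$. Then $\tau/\rho$ is a
combination of $1$, $\cot(\varphi/2)$, and $\csc^2(\varphi/2)$. The
last term is absent, since a factor $e^{c\cot(\varphi/2)}$ with $c\ne0$
would make $v$ nonintegrable. Integrability of $v/\rho$ now gives S3.

If $\rho$ has two simple zeros, take
$\rho=\sin(\varphi/2)\sin((\varphi_0-\varphi)/2)$. Then $\tau/\rho$ is
a combination of $1$, $\cot(\varphi/2)$, and
$\cot((\varphi_0-\varphi)/2)$. Hence $v=v_{a+1,b+1,\eta}$, with
$a,b>-1$ by integrability of $v/\rho$. This function is continuous, so
$\tau\mu$ has no atoms. Since $a+1$ and $b+1$ are nonzero, $\tau$ does
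not vanish at the endpoints. Thus $\mu$ has no atoms, and we obtain S4.
\end{proof}

\begin{proposition}\label{prop:J}
If $\mu$ is not rational and $M_0=1$, the pair belongs to row
\textup{J1} or \textup{J2}.
\end{proposition}

\begin{proof}
By \eqref{eq:index} and reflection, $\rho,\tau$ are finite at $0$ and
$\infty$. Call $\zeta\in\C\setminus\{0\}$ exceptional if
$f\mapsto(f(\zeta),f'(\zeta))$ does not map $V$ onto $\C^2$. As $V$ is
a hyperplane of $z\PP$, this means
\[
 V=\{f\in z\PP:c_0f(\zeta)+c_1f'(\zeta)=0\},\qquad(c_0,c_1)\ne(0,0).
\]
So there is at most one exceptional point. At any other point we can
choose a nonvanishing determinant \eqref{eq:Delta}. By
\eqref{eq:local}, $\rho$ and $\tau$ are finite there, and
\eqref{eq:Pearson} holds nearby if the point is on $\T$.

Poles are symmetric with respect to $\T$, so the only possible pole is
an exceptional point on $\T$. If there were no such point, $\rho,\tau$
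would be constant and \eqref{eq:Pearson} would make $\mu$ Lebesgue
measure. We may therefore assume that $1$ is exceptional.

Let $g=z(z-1)^2\in V$. If $c_1\ne0$, choose $f\in V$ with $f(1)\ne0$;
if $c_1=0$, choose $f=z(z-1)$. Eliminating $\tau$ gives
\[
 B_g=\rho\Bigl(\vartheta g-\frac gf\vartheta f\Bigr)+\frac gfB_f.
\]
In both cases $g/f$ vanishes at $1$, and the expression in parentheses
has a simple zero there. Hence $\rho$ has at most a simple pole at $1$,
and $B_g(1)\ne0$ if the pole is present.

Suppose it is present. Then $\rho$ is a M\"obius function, positive on
one open arc ending at $1$ and negative on the complementary open arc.
Both measures vanish on the latter. On the former, $\nu$ has a density
$v$ solving $\rho\,\partial_\varphi v=\tau v$, and $v>0$ because the
support is infinite. The logarithmic derivative
\[
 \frac{\vartheta(fv)}{fv}=\frac{B_f}{\rho f}
\]
is bounded near $1$, so $fv$ has a finite nonzero limit there. Thus
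$f\nu$ jumps at $1$, and $\mu(\{1\})>0$. But $g\nu$ is continuous at
$1$, since $g/f$ vanishes there. Hence $B_g(1)\mu(\{1\})=0$, a
contradiction.

Therefore $\rho$ is a positive constant, which we take to be $1$. The
function $\tau=i(B_f-\vartheta f)/f$ has at most a simple pole at $1$,
so $\tau=\eta+\sigma\cot(\varphi/2)$ with real $\eta,\sigma$.
Integration gives
\[
 \mu=w_{\sigma,\eta}+t_0\delta_1,\qquad
 \nu=w_{\sigma,\eta}+t_1\delta_1,\qquad\sigma>-\tfrac12.
\]
If $c_1\ne0$, then $\tau$ has no pole, so $\sigma=0$. Also $t_1=0$,
because $f\nu$ has no atom. This is J2. If $c_1=0$, then $f\nu$ is
continuous and $B_f(1)=1+2\sigma\ne0$. Thus $t_0=0$, which is J1.
\end{proof}

\subsubsection{The rational case}

\begin{proposition}\label{prop:R}
If $\mu$ is rational, the pair belongs to Table~\ref{tab}. If also
$M_0=0$, it belongs to one of the rows \textup{S1--S3}.
\end{proposition}

\begin{proof}
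Both measures are rational, and Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:budget}
 \varepsilon_1+\xi_0\le1,\qquad\varepsilon_0+\xi_1\le1.
\end{equation}
In particular, $D_0$ has at most one distinct zero. Put
$Y=Y_0\cap Y_1$. We shall use that every element of $Y_1$ vanishes at
the zeros of $q_1$.

\smallskip\noindent\emph{Case 1: $Y=\{0\}$.}
Here $\xi_j=k_j+s_j$. If $D_0$ is constant, \eqref{eq:budget} reads
\[
 k_0+d_1+s_1\le1,\qquad k_1+s_1\le1.
\]
We obtain R1 if $k_0=1$, J1 with $\sigma=\eta=0$ if $s_1=1$, and R2
otherwise.

If $D_0$ is not constant, then $\varepsilon_0=1$ and $k_1=s_1=0$. When
its zero lies on $\T$, we have $s_0=1$, $d_0=0$, and
$E_0\cap E_1=\{0\}$. Hence $k_0=d_1=0$, which is J2 with $\eta=0$.
Otherwise $s_0=0$ and $q_0=(1-\overline\beta z)^l$. Since
$\varepsilon_0=1$, the space $E_1$ contains every element of $E_0$ with
zero residue. So $(1-\overline\beta z)^{l-1}$ divides $q_1$, and
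$\varepsilon_1=d_1-l+1$. The inequality $k_0+d_1-l+1\le1$ gives R3
or R4.

\smallskip\noindent\emph{Case 2: $Y\ne\{0\}$ and $\xi_1=0$.}
Lemma~\ref{lem:residue} applies; let $\zeta$ be the zero of $G_1$.
Together with $\dim Y_1\le\dim Y_0$, it gives $s_0=1$, $d_0=s_1=0$,
and $k_1=k_0+1$. Thus $Y_0=Y_1$ and $(1/G_0)'\in Y_1$. It follows that
$\zeta$ is the only zero of $G_0$. Then $(1/G_0)'$ has no finite zero,
so $d_1=0$. This is S3 with $\sigma=k_0$ and $\eta=0$.

\smallskip
In the remaining cases $\xi_1=1$. Hence $\varepsilon_0=0$, $D_0$ is
constant, and $\varepsilon_1=d_1+s_1$. Write $k=k_0$.

\smallskip\noindent\emph{Case 3: $Y\ne\{0\}$, $\xi_1=1$, and $\xi_0=0$.}
Now $k\ge1$, $k_1+s_1=k+1$, and $\deg G_1=2k+2-s_1$. Since
$(1/G_0)'\in Y_1$, each zero of $G_0$ has larger multiplicity in
$G_1$. So $G_0$ has at most $2-s_1$ distinct zeros.

Suppose it has just one, $\zeta\in\T$. As before, $d_1=0$. Moreover,
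$\zeta$ is the only zero of $G_1$: this follows from the degree if
$s_1=1$, and from parity if $s_1=0$. We obtain J1 or S3, respectively,
with $\sigma=k$ and $\eta=0$.

Suppose it has two. Then $s_1=0$, and each multiplicity increases by
exactly one. By parity, the zeros are not on $\T$; call them $\beta$
and $1/\overline\beta$. Thus $\mu=|z-\beta|^{2k}$ and
$\nu=|z-\beta|^{2k+2}/|q_1|^2$. If $d_1=0$, this is S2. If $d_1=1$,
all elements of $Y_0$ vanish at the zero of $q_1$. For $k\ge2$ this
contradicts $(z/G_0)'-z(1/G_0)'=1/G_0$. Hence $k=1$, and the zero of
$q_1$ is the zero $(\beta+1/\overline\beta)/2$ of $G_0'$. This is R5.

\smallskip\noindent\emph{Case 4: $Y\ne\{0\}$ and $\xi_0=\xi_1=1$.}
Here $d_1=s_1=0$, $k_1=k\ge2$, and $\dim Y=k-1$. The elements of $Y_0$
are $O(z^{-k-2})$ at infinity, so $Y=G_1^{-1}\PP_{k-2}$ by dimension.
In particular, $1/G_1=x'$ for some $x\in X_0$. This $x$ vanishes to
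order $2k-1$ at infinity, so it has at least $2k-1$ poles. If $G_1$ has
$j$ distinct zeros, then $x$ has exactly $2k-j$ poles. Therefore $G_1$
has a single zero $\zeta\in\T$, and $(z-\zeta)^{2k-1}$ divides $G_0$.
By parity, $G_0$ and $G_1$ are proportional. This is J1 with $\sigma=k$
and $t=\eta=0$.

\smallskip
Finally, let $M_0=0$, so that $\varepsilon_1=\xi_0=0$. Case 1 leaves
only $(1,|z-\alpha|^2)$ and $(|z-\beta|^{-2l},|z-\beta|^{2-2l})$.
Case 2 gives S3, Case 3 requires $d_1=s_1=0$, and Case 4 does not
occur. All these pairs lie in S1--S3.
\end{proof}

\subsubsection{Verification of the table}

\begin{proof}[Proof of Theorem~\ref{thm:11}]
Necessity follows from Lemma~\ref{lem:duality} and
Propositions~\ref{prop:S}--\ref{prop:R}. We verify the rows in turn.

\smallskip\noindent\emph{Rows S1--S4.}
The density of $\nu$ is absolutely continuous on $\T$, and
\eqref{eq:Pearson} holds with the trigonometric polynomials
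$\rho,\tau$ described in the proof of Proposition~\ref{prop:S}. In S3
both vanish at $z=1$, so the atom is harmless. For $A\in\PP_{n-2}$ we
obtain $\vartheta(zA\nu)=B\mu$ with $B\in\PP_n$. Hence
$\langle A,\Phi_{n+1}'\rangle_\nu=0$, which is $(0,1)$-coherence in
every degree.

\smallskip
For the other rows, note that the $(1,1)$ relation holds in degree
$n\ge1$ if and only if some polynomial $Q$ satisfies
\begin{equation}\label{eq:Q}
 \deg Q=n+1,\qquad Q\perp_\mu\PP_{n-1},\qquad Q'\perp_\nu\PP_{n-2}.
\end{equation}

\smallskip\noindent\emph{Row J2.}
For $f=zA$ with $A\in\PP_{n-2}$, the distribution $\vartheta(f\nu)$
differs from $(\vartheta f-i\eta f)\mu$ by a multiple of $\delta_1$.
It suffices to take $Q=\Phi_{n+1}+c\Phi_n$ with $Q(1)=0$, which is
possible because $\Phi_n(1)\ne0$.

\smallskip\noindent\emph{Row J1.}
If $A\in\PP_{n-2}$, $A(1)=0$, and $f=zA$, then
\[
 \vartheta(f\nu)
 =\Bigl(\vartheta f+\sigma\frac{z+1}{z-1}f-i\eta f\Bigr)\mu,
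\]
and the factor on the right lies in $\PP_{n-1}$. Thus
$Q=\Phi_{n+1}+c\Phi_n$ satisfies \eqref{eq:Q} as soon as
$\int Q'\,d\nu=0$. This can be arranged if $\int\Phi_n'\,d\nu\ne0$.

Normalize $\mu$ to have mass one, write $\nu=\mu+t\delta_1$, and put
$\kappa=\sigma-i\eta$. We use the known formulas
\[
 \frac{\Phi_n(z)}{\Phi_n(1)}={}_2F_1(-n,\kappa+1;2\sigma+1;1-z),\qquad
 \int z^j\,d\mu=\frac{(-\overline\kappa)_j}{(\kappa+1)_j}
 \quad(j\ge0);
\]
see~\cite{SriRanga}, and~\cite[Section~3.3]{BM} for both in this
normalization. The Chu--Vandermonde identity gives
$\int(1-z)^jd\mu=(2\sigma+1)_j/(\kappa+1)_j$. Since $\Phi_n'(1)\ne0$,
we obtain for $n\ge2$
\begin{align*}
 \frac1{\Phi_n'(1)}\int\Phi_n'\,d\nu
 &=t+\frac{2\sigma+1}{\kappa+1}\sum_{j=0}^{n-1}(-1)^j\binom{n-1}j
   \Bigl(1-\frac{\overline\kappa}{2\sigma+1+j}\Bigr)\\
 &=t-\frac{\overline\kappa}{\kappa+1}\,
   \frac{(n-1)!}{(2\sigma+2)_{n-1}}.
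\end{align*}
The last quotient strictly decreases with $n$. So the expression
vanishes for at most one $n$, unless $t=\kappa=0$. In that case both
measures are Lebesgue measure and the relation is trivial.

\smallskip\noindent\emph{Rows R1--R4.}
On $\T$ one has $(z-\beta)|z-\beta|^{-2}=z/(1-\overline\beta z)$. It
follows that, for each choice below, $Q\mu\in z^n\C[[z]]$ and
$Q'\nu\in z^{n-1}\C[[z]]$, which gives \eqref{eq:Q}.

In R1 take $Q=z^{n+1}$. In R2 take $Q'=z^{n-1}(z-\gamma)$ with
$Q(0)=0$. In R3, for $n\ge l$, take $Q=z^{n+1-l}(z-\beta)^l$. In R4,
for $n>l$, take $Q=z^{n-l}(z-\beta)^l(z+c)$. Then
\[
 Q'=z^{n-l-1}(z-\beta)^{l-1}
 \bigl[(nz-(n-l)\beta)(z+c)+z(z-\beta)\bigr],
\]
and we choose $c$ so that the bracket vanishes at $\gamma$. This is
possible when $n\gamma\ne(n-l)\beta$, hence for all but at most
one $n>l$.

\smallskip\noindent\emph{Row R5.}
Rotate so that $0<\beta<1$, and put $G=(z-\beta)(1-\beta z)$. Then
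$\beta<\widehat\beta<1$ and
\[
 \mu=\frac Gz,\qquad
 \nu=\frac{G^2}{z(z-\widehat\beta)(1-\widehat\beta z)},\qquad
 G'=(1+\beta^2)(1-\widehat\beta z).
\]
For a monic quadratic $T$, let $R=((n+1)T+zT')G-zTG'$, and impose
\[
 T(1/\beta)-\beta^{2n+2}T(\beta)=0,\qquad
 \frac{R(\widehat\beta)}{(n+1)G(\widehat\beta)}=0.
\]
As $n\to\infty$, this linear system for the two free coefficients of
$T$ tends to the nonsingular system $T(1/\beta)=T(\widehat\beta)=0$.
It is therefore solvable for large $n$. By the first equation, there is
a constant $c$ for which $Q=(c+z^{n+1}T)/G$ is a polynomial. It has
degree $n+1$, and
\[
 Q\mu=\frac cz+z^nT,\qquad
 Q'\nu=-\frac{c(1+\beta^2)}{z(z-\widehat\beta)}
 +\frac{z^{n-1}R}{(z-\widehat\beta)(1-\widehat\beta z)}.
\]
In $Q'\nu$, the first term contains only negative powers. The second
contains only powers at least $n-1$, because $R(\widehat\beta)=0$.
This proves \eqref{eq:Q} and completes the proof.
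\end{proof}

\section{Concluding remarks: initial degrees and signed measures}
\label{sec:remarks}

\paragraph{Initial degrees.}
In Theorems~\ref{thm:M0}, \ref{thm:general}, and~\ref{thm:11}(i), the
eventual and the all-degree problems have the same answer. For
$(1,1)$-coherence they differ. In the example of
Remark~\ref{rem:initial}, the first two conditions in \eqref{eq:Q} at
$n=2$ force $Q$ to be a multiple of $z(z-\beta)(z+c)$. The third
requires $Q'(\beta/2)=0$, whereas the derivative of this cubic at
$\beta/2$ is $-\beta^2/4$. We have not listed all parameters in rows J1
and R3--R5 for which some initial degree fails.

\paragraph{Signed measures.}
Lemmas~\ref{lem:duality} and~\ref{lem:gap} are algebraic, but the
explicit lists depend on positivity. It enters through the
representation \eqref{eq:rational} and through the sign of $\rho$ in
Propositions~\ref{prop:S} and~\ref{prop:J}. The corresponding
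classification for quasi-definite Hermitian functionals is not
addressed here.

\begin{thebibliography}{99}

\bibitem{BM} J.~A. Borrego-Morell, The classification of orthogonal
polynomials on the unit circle satisfying a linear second-order
differential equation with varying polynomial coefficients,
arXiv:2611.37189 (2026).

\bibitem{BRS} C.~F. Bracciali, K.~S. Rampazzi, and L.~L. Silva Ribeiro,
On semi-classical weight functions on the unit circle,
arXiv:2303.16182 (2023).

\bibitem{BFMR} A. Branquinho, A. Foulqui\'e Moreno, F. Marcell\'an, and
M.~N. Rebocho, Coherent pairs of linear functionals on the unit circle,
\emph{J. Approx. Theory} 153 (2008), 122--137.

\bibitem{BR} A. Branquinho and M.~N. Rebocho, Structure relations for
orthogonal polynomials on the unit circle, \emph{Linear Algebra Appl.}
436 (2012), 4296--4310.

\bibitem{DM} A.~M. Delgado and F. Marcell\'an, Companion linear
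functionals and Sobolev inner products: a case study, \emph{Methods
Appl. Anal.} 11 (2004), 237--266.

\bibitem{GMP} L. Garza, F. Marcell\'an, and N.~C. Pinz\'on-Cort\'es,
$(1,1)$-coherent pairs on the unit circle, \emph{Abstr. Appl. Anal.}
(2013), Article 307974.

\bibitem{IKNS} A. Iserles, P.~E. Koch, S.~P. N{\o}rsett, and J.~M.
Sanz-Serna, On polynomials orthogonal with respect to certain Sobolev
inner products, \emph{J. Approx. Theory} 65 (1991), 151--175.

\bibitem{JMPP} M.~N. de Jesus, F. Marcell\'an, J. Petronilho, and N.~C.
Pinz\'on-Cort\'es, $(M,N)$-coherent pairs of order $(m,k)$ and Sobolev
orthogonal polynomials, \emph{J. Comput. Appl. Math.} 256 (2014),
16--35.

\bibitem{JP} M.~N. de Jesus and J. Petronilho, On linearly related
sequences of derivatives of orthogonal polynomials, \emph{J. Math.
Anal. Appl.} 347 (2008), 482--492.

\bibitem{MM} F. Marcell\'an and P. Maroni, Orthogonal polynomials on
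the unit circle and their derivatives, \emph{Constr. Approx.} 7 (1991),
341--348.

\bibitem{MMM} F. Marcell\'an, A. Mart\'{\i}nez-Finkelshtein, and J.~J.
Moreno-Balc\'azar, $k$-coherence of measures with non-classical
weights, in \emph{Margarita Mathematica}, Universidad de La Rioja,
Logro\~no, 2001.

\bibitem{MPC} F. Marcell\'an and N.~C. Pinz\'on-Cort\'es, Generalized
coherent pairs on the unit circle and Sobolev orthogonal polynomials,
\emph{Publ. Inst. Math. (Beograd)} 96(110) (2014), 193--210.

\bibitem{MSR} F. Marcell\'an and A. Sri Ranga, Sobolev orthogonal
polynomials on the unit circle and coherent pairs of measures of the
second kind, \emph{Results Math.} 71 (2017), 1127--1149.

\bibitem{MX} F. Marcell\'an and Y. Xu, On Sobolev orthogonal
polynomials, \emph{Expo. Math.} 33 (2015), 308--352.

\bibitem{Meijer} H.~G. Meijer, Determination of all coherent pairs,
\emph{J. Approx. Theory} 89 (1997), 321--343.

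\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit
Circle, Part 1}, Amer. Math. Soc., Providence, 2005.

\bibitem{SriRanga} A. Sri Ranga, Szeg\H{o} polynomials from
hypergeometric functions, \emph{Proc. Amer. Math. Soc.} 138 (2010),
4259--4270.

\end{thebibliography}
\end{document}
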